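\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{cite}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bk}{{\bf k}}
\begin{document}

\title{Arbitrary Patterns in the Complex Ginzburg-Landau Equation with Uniform Multi-Resonant Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spatially uniform forcing with several resonant frequencies can generate complex patterns in systems near a Hopf bifurcation. In the forced complex Ginzburg-Landau equation, weakly nonlinear analysis has produced stable patterns of four or five Fourier modes, close to their onset and below the Hopf bifurcation. We prove that uniform forcing can stabilize any pattern at any amplitude. Given a continuous, time-periodic complex field on a periodic square of any size, we construct a forcing with finitely many frequencies near the 1:1- and the 1:2-resonance for which the full equation has an exponentially stable periodic solution that is within $\epsilon$ of this field for all but a fraction $\epsilon$ of the time. This solution and its symmetric copies attract any prescribed compact set of generic initial conditions, so the pattern emerges from noise with probability close to one. The only condition on the medium is that its linear dispersion does not vanish. In particular, the result holds above the Hopf bifurcation and for the parameters of the Belousov-Zhabotinsky reaction. The forcing consists of short, strong bursts, during which the medium extracts a coordinate system from its own state and writes the pattern in these coordinates.
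\end{abstract}

\section{Introduction}

A forcing that is the same at every point of a system can nevertheless produce intricate spatial order. Fluid layers vibrated with two frequencies develop quasi-patterns and superlattice patterns \cite{EdFa94,KuPi98}. The oscillatory Belousov-Zhabotinsky reaction responds to periodic illumination with labyrinths, phase domains and spirals \cite{PeOu97,LiHa04}. Since the wave form of the forcing is at the disposal of the experimenter, one would like to know which patterns it can select.

This question has mostly been addressed with weakly nonlinear theory. Resonant triads involving weakly damped modes modify the competition between plane waves, and the forcing can be designed to exploit them \cite{ZhVi97,ToPo04}. In this way Rucklidge and Silber obtained approximate 12-, 14- and 20-fold quasi-patterns in simulations of a model for Faraday waves \cite{RuSi09}. They also found that the weak damping confines the validity of the theory to a very small neighborhood of onset.

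For oscillatory media the closest earlier work is that of Conway and Riecke \cite{CoRi07,CoRi09}. They forced the complex Ginzburg-Landau equation (CGLE) near the 1:1-, 1:2- and 1:3-resonances and showed, by amplitude equations and simulations, that patterns of four or five Fourier modes can be made stable. These modes share one wave number, and the analysis does not determine their relative phases. Thus super-squares and anti-squares \cite{DiSi97} appear side by side, as do up- and down-hexagons. Conway and Riecke cautioned that their patterns may exist only very near onset, and they left open what happens above the Hopf bifurcation.

Here we show that none of these restrictions is inherent in uniform forcing. Any continuous, time-periodic field can be approximated by an attractor of the forced CGLE. Its wave numbers, phases and amplitude are arbitrary, and so is the growth rate of the Hopf mode. The result is a theorem about the partial differential equation itself, and it uses neither feedback nor a spatial mask. The price is that the forcing is strong on the scale of the CGLE, and that the pattern is interrupted during an arbitrarily small fraction of the time.

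Our tools come from control theory. Generating new motions as limits of short, strong pulses is the method of scaling and saturation \cite{JuKu85,AgSa05,GlHe18}. It has given approximate controllability of the CGLE with additive \cite{Ne21} and with multiplicative controls \cite{ZeZh25}. Those controls vary in space and are adapted to a single initial condition. Ours carry no spatial information, and one fixed signal must work for a whole set of initial conditions. We therefore approximate maps, together with their derivatives, rather than trajectories. The approximation of maps by controlled flows also appears in the theory of deep networks \cite{LiLi23}. We further borrow the approximation of area-preserving maps by shears \cite{An90,Tu03}, the infinite products of the moment method \cite{FaRu71}, and the use of Brouwer's theorem to turn an approximate control into an exact one \cite{GlHe18}. Reading off position from a pre-pattern is Wolpert's idea of positional information \cite{Wo69}.

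Sec.~\ref{sec:cgle} introduces the equation and states the result. In Sec.~\ref{sec:bursts} we show that short bursts of forcing act as pointwise nonlinearities and as wave-number filters. In Sec.~\ref{sec:nonlinear} we combine them to obtain prescribed amplitude equations, and from these arbitrary patterns. In Sec.~\ref{sec:stability} the bursts are repeated periodically and the resulting solution is shown to be stable. Standard parabolic estimates are collected in the Appendix.

\section{The Complex Ginzburg-Landau Equation}\label{sec:cgle}

Near a supercritical Hopf bifurcation with frequency $\omega$, uniform forcing with frequencies close to $\omega$ and $2\omega$ leads to \cite{CoEm92,CoRi09}
\begin{equation}
\frac{\partial A}{\partial t}=(\mu+i\sigma)A+(1+i\beta)\Delta A-(1+i\alpha)|A|^{2}A+h(t)+\gamma(t)\bar A .\label{eq:cgle}
\end{equation}
The complex functions $h$ and $\gamma$ are proportional to the slowly varying amplitudes of the two forcing components. If they are trigonometric polynomials, the forcing contains finitely many frequencies. Equation (\ref{eq:cgle}) is the general equation of \cite{CoRi09} without 1:3-forcing. We retain the term $h$, which is cancelled there.

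We use periodic boundary conditions on a square. Rescaling $\bx=(x,y)$, $t$ and $A$ makes its side equal to $2\pi$ without changing $\alpha$ or $\beta$. We write $A=X+iY$, denote the norm of the Sobolev space $H^k$ by $\|\cdot\|_k$, and denote the evolution with $h=\gamma=0$ by $S_t$.

The isometries $g$ of the domain are the translations $\Theta_a(\bx)=\bx+a$ combined with the eight symmetries of the square. If $A$ solves (\ref{eq:cgle}), so does $A\circ g$. A pattern can therefore be selected only up to an isometry. Moreover, symmetric initial conditions stay symmetric and have to be excluded.

To this end let $c_{\bk}$ be the Fourier coefficients of $X=\re A$, and suppose that
\begin{equation}
|c_{(1,0)}|\neq|c_{(0,1)}|,\qquad |c_{(1,1)}|\neq|c_{(1,-1)}|.\label{eq:gen}
\end{equation}
Let $\pm\bk_1$ and $\pm\bk_2$ be the wave vectors of the stronger mode in the first and in the second pair, with $\bk_1\cdot\bk_2=1$, and put
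\[
\xi=\bk_1\cdot\bx+\arg c_{\bk_1},\qquad \zeta=\bk_2\cdot\bx+\arg c_{\bk_2}.
\]
We call $A$ \emph{generic} if (\ref{eq:gen}) holds and $\int X\sin2\xi\,d\bx\ne0$. The common sign of $\bk_1$ and $\bk_2$ is then fixed by requiring this integral to be positive. Generic states form an open dense set, whose complement lies in the zero set of a nonzero polynomial in finitely many $c_{\bk}$.

Since $\bk_1$ and $\bk_2-\bk_1$ are orthonormal, $g_A(\bx)=(\xi,\zeta-\xi)$ is an isometry. We call it the \emph{frame} of $A$. It depends smoothly on $A$ and satisfies
\begin{equation}
g_{A\circ g}=g_A\circ g .\label{eq:frame}
\end{equation}

\begin{theorem}
Let $\mu,\sigma,\alpha$ be real, $\beta\neq0$, $T>0$ and $0<\epsilon<1$. Let $A_0(\bx,t)$ be a continuous complex field with period $T$ in time, and let $K\subset H^2$ be a compact set of generic states. Then there are $T$-periodic trigonometric polynomials $h(t)$ and $\gamma(t)$ for which (\ref{eq:cgle}) has a smooth $T$-periodic solution $A_*$ with the following properties.

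(i) $\max_{\bx}|A_*(\bx,t)-A_0(\bx,t)|<\epsilon$ for all $t\in[0,T]$ outside a set of measure less than $\epsilon T$.

(ii) Every solution that starts in $K$, or in a sufficiently small $H^2$-neighborhood of $A_*(0)$, exists for all $t\geq0$ and satisfies
\[
\|A(t)-A_*(t)\circ g\|_2\le C\epsilon^{t/T}
\]
for some isometry $g$. In that neighborhood, $C$ and the distance of $g$ from the identity are $O(\|A(0)-A_*(0)\|_2)$.
\end{theorem}

For instance, $A_0$ can be a standing wave $\cos(2\pi t/T)\sum_{j=1}^N R_j\cos(\bk^{(j)}\cdot\bx+\phi_j)$ with any number of lattice wave vectors and any amplitudes and phases. It can equally be an array of rotating spirals or a photograph. If the initial condition is random and the $c_{\bk}$ used above have a joint density, then $K$ can be chosen to have probability greater than $1-\epsilon$. The values $\alpha=-0.4$, $\beta=1.4$ that \cite{CoRi09} takes from experiments on the Belousov-Zhabotinsky reaction \cite{HySo93} are covered for every $\mu$.

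Neither forcing component can be omitted from the theorem. If $h=0$, then $-A$ is a solution along with $A$. Applying (ii) to a set $K=\{A,-A\}$ shows that $A_*$ has zero spatial mean, which excludes $A_0=1$. If $\gamma=0$, $\mu<0$ and $\alpha^2\le3$, a standard monotonicity argument applies. The symmetric part of the Jacobian of $(1+i\alpha)|A|^2A$ has the nonnegative eigenvalues $(2\pm\sqrt{1+\alpha^2})|A|^2$. Any two solutions then approach each other in $L^2$ at the rate $|\mu|$, and every periodic solution is uniform.

\section{Response to Forcing Bursts}\label{sec:bursts}

\subsection{Realizable Maps}

We consider maps $\Psi$ from an open subset of $C^\infty$ to $C^\infty$ whose tangent map $\hat\Psi(A,B)=(\Psi(A),D\Psi(A)B)$ is continuous. Convergence of maps will mean convergence of the tangent maps in every $H^k$, uniformly on compact sets of pairs $(A,B)$. Each compact set need only lie in the domain of the approximating maps eventually. A map defined for real functions $X$ is understood to act on $\re A$.

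We call $\Psi$ \emph{realizable in time $t$} if the following holds for every compact set in the domain of $\hat\Psi$, every $k\ge2$ and every $\eta>0$. There is a piecewise constant forcing of duration less than $t+\eta$ whose solution map $\Phi$ is defined on that set and satisfies $\|\hat\Phi-\hat\Psi\|_k<\eta$ there. If $t=0$ we simply say that $\Psi$ is \emph{realizable}, and we call the forcing a \emph{burst}. Clearly $S_t$ is realizable in time $t$.

\begin{lemma}\label{lem:closure}
If $\Psi_1$ and $\Psi_2$ are realizable in times $t_1$ and $t_2$, then $\Psi_2\circ\Psi_1$ is realizable in time $t_1+t_2$. If $\Psi_n\to\Psi$ and $\Psi_n$ is realizable in time $t_n\to t$, then $\Psi$ is realizable in time $t$.
\end{lemma}

\begin{proof}
Given a compact set, first choose the forcing for $\Psi_2$ on its image under $\hat\Psi_1$, which is again compact. The resulting map $\hat\Phi_2$ is defined and continuous on an $H^k$-neighborhood of this image. A sufficiently accurate realization of $\Psi_1$ therefore adds an arbitrarily small error. The second statement follows from the triangle inequality.
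\end{proof}

We use this lemma throughout without further mention. The expansions below hold in every $H^k$, uniformly on compact sets, and may be differentiated with respect to the initial condition (Appendix, part A).

\subsection{Pointwise Maps}

\begin{lemma}\label{lem:point}
The following maps of the $(X,Y)$-plane, applied at every point $\bx$, are realizable:

(a) all affine maps with determinant in $[0,1]$;

(b) all shears $(X,Y)\mapsto(X,Y+f(X))$, where $f$ is a real polynomial.
\end{lemma}

\begin{proof}
\emph{Kicks.} Apply the constant forcing $(h,\gamma)=(h_0,\gamma_0)/\kappa$ for a time $\kappa$. As $\kappa\to0$ the solution map tends to the time-one map of $\dot A=h_0+\gamma_0\bar A$. This gives all shifts $A\mapsto A+h_0$ and the exponentials of all symmetric traceless matrices. The latter generate $SL(2,\mathbb R)$. Hence all affine maps with determinant 1 are realizable. We call them kicks.

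\emph{Contraction.} With $A=RU$, $t=\kappa s$ and $\kappa=R^{-2}$, the unforced equation becomes
\begin{equation}
\partial_sU=-(1+i\alpha)|U|^2U+\kappa\left[(\mu+i\sigma)U+(1+i\beta)\Delta U\right].\label{eq:large}
\end{equation}
Let $\varphi_s$ be its flow for $\kappa=0$. Add $R$ to $A$, evolve for the time $\kappa s$, and subtract $R\varphi_s(1)$. The result is
\[
R\left[\varphi_s(1+A/R)+O(\kappa)-\varphi_s(1)\right]\to D\varphi_s(1)A\qquad(R\to\infty).
\]
The vector field of $\varphi_s$ has divergence $-4|U|^2$, and $|\varphi_s(1)|^2=1/(1+2s)$. Thus $\det D\varphi_s(1)=(1+2s)^{-2}$. Composition with kicks gives all affine maps with determinant in $(0,1]$, and those with determinant 0 are limits of these. This proves (a).

\emph{Quadratic shears.} Apply the kick $(X,Y)\mapsto(RX,Y/R+Rc)$ with real $c$, so that $U=X+i(c+\kappa Y)$. Evolve (\ref{eq:large}) up to $s=\kappa\theta$, where $\theta>0$. This gives
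\[
U=X+i(c+\kappa Y)-\kappa\theta(1+i\alpha)(X^2+c^2)(X+ic)+O(\kappa^2).
\]
Undoing the kick and letting $R\to\infty$ we obtain the shear with
\[
f=-\theta(X^2+c^2)(\alpha X+c).
\]
A further kick removes the affine part of $f$ and leaves $-\theta(\alpha X^3+cX^2)$. With $c=-b/\theta$ and $\theta\to0$ we get $f=bX^2$ for any real $b$.

\emph{General shears.} We argue as in \cite{An90,Tu03}. Let $\mathcal G$ be the group generated by kicks and quadratic shears. Let $V$ be the linear span of the polynomials $H_0\circ\psi$, where $H_0=X^3$ and $\psi\in\mathcal G$. The Hamiltonian flow of $H_0\circ\psi$ is conjugate by $\psi$ to quadratic shears and therefore lies in $\mathcal G$.

The space $V$ is invariant under $\mathcal G$. If it contains $X^n$, then it contains $Y^n$, and hence $(Y+bX^2)^n$ for all $b$. So it contains the coefficient $X^{2n}$ of $b^n$, and by shifting $X$ also all lower powers. Consequently $V$ contains every polynomial $H(X)$. The time-one map of $H(X)$ is the shear with $f=H'$. By the Lie product formula it is a limit of elements of $\mathcal G$, with all derivatives and uniformly on compact subsets of the plane.
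\end{proof}

\subsection{Wave-Number Filters}

Linear dispersion transfers $\Delta X$ into the component $Y$, where it can be amplified. This is the only place where we need $\beta\ne0$.

\begin{lemma}\label{lem:step}
For every real $b$ and every real polynomial $f$, the map $X\mapsto b\Delta X+f(X)$ is realizable.
\end{lemma}

\begin{proof}
Set $Y=0$ using Lemma~\ref{lem:point}(a) and evolve without forcing for a time $t$. The real part becomes $X+O(t)$, and the imaginary part becomes $t(\beta\Delta X+\sigma X-\alpha X^3)+O(t^2)$. Apply the shear with a polynomial $t\tilde f$, and then the map $(X,Y)\mapsto(bY/(\beta t),0)$, which has determinant 0. The limit $t\to0$ is
\[
X\mapsto b\Delta X+\frac b\beta\left(\sigma X-\alpha X^3+\tilde f(X)\right).
\]
For $b\ne0$ this gives every $f$. The case $b=0$ is a limit.
\end{proof}

Let $Q=\{|\bk|^2:\bk\in\mathbb Z^2\}$. Let $P_q$ be the projection onto the Fourier modes with $|\bk|^2=q$, which we call the shell $q$, and write $X_q=P_qX$. A real function $m(q)$ defines the filter $X\mapsto\sum_qm(q)X_q$. If $m_n\to m$ pointwise and the $m_n$ are uniformly bounded, the filters converge in the sense defined above.

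\begin{lemma}\label{lem:filter}
Every filter supported on a finite set $I\subset Q$ is realizable.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:step} gives the filters $a+bq$, and hence all real polynomials in $q$ whose roots are all real.

Next, the limit of $r^{-1}\re S_\theta(rX)$ as $r\to0$ is the filter $e^{\theta(\mu-q)}\cos(\theta(\sigma-\beta q))$, which is thus realizable in time $\theta$. Apply it $n$ times with $\theta=t/n$, let $n\to\infty$, and multiply by $e^{-\mu t}$. This shows that $e^{-tq}$ is realizable in time $t$.

To remove the shells outside $I$ we use the real-rooted polynomials
\[
p_n(q)=q^{\ell}\prod_{j\in Q\setminus I,\ 0<j\le n}\left(1-\frac{q^2}{j^2}\right),
\]
where $\ell=0$ if $0\in I$ and $\ell=1$ otherwise. By Landau's theorem \cite{La08}, the number $N(r)$ of positive integers up to $r$ that are sums of two squares is $O(r/\sqrt{\log r})$. In particular $N(r)=o(r)$, and so
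\[
\sum_{j\in Q,\ j>0}\log\left(1+\frac{q^2}{j^2}\right)=\int_1^\infty\frac{N(r)}{r}\,\frac{2q^2}{r^2+q^2}\,dr=o(q)\qquad(q\to\infty).
\]
For each $t>0$ the functions $p_n(q)e^{-tq}$ are therefore uniformly bounded. On $Q$ they converge to a function that vanishes exactly outside $I$, and this filter is realizable in time $t$.

Its values on $I$ can be changed at will by one more real-rooted polynomial. Indeed, let $p$ have degree less than $|I|$ and the desired values on $I$. Then $p(q)+\lambda\prod_{j\in I}(q-j)$ has the same values on $I$, and it has $|I|$ real roots when $\lambda$ is large. Since $t>0$ was arbitrary, the lemma follows.
\end{proof}

\section{Nonlinear Analysis}\label{sec:nonlinear}

\subsection{Amplitude Equations}

Near onset, amplitude equations describe the slow evolution of the critical modes. With bursts we can instead prescribe amplitude equations for any finite set $I$ of shells, at any amplitude. Let $P_I=\sum_{q\in I}P_q$.

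\begin{lemma}\label{lem:flow}
Let $W_q$, $q\in I$, be real polynomials in $|I|$ variables. For $s\geq0$ the time-$s$ map of
\begin{equation}
\frac{dX_q}{ds}=P_q\,W_q\big((X_r)_{r\in I}\big),\qquad q\in I,\label{eq:amp}
\end{equation}
with initial condition $P_IX$, is realizable wherever it is defined.
\end{lemma}

\begin{proof}
Let $m$ be a filter that is nonzero on all of $I$ and zero elsewhere, with inverse $m^{-1}$ on these shells, and let $\lambda>0$. Compose the filter $m$, the map $X\mapsto(\lambda-\Delta)X+\delta f(X)$, and the filter $m^{-1}(\lambda-\Delta)^{-1}P_I$. On the range of $P_I$ this gives the realizable map
\begin{equation}
X\mapsto X+\delta E(X),\qquad E(X)=m^{-1}(\lambda-\Delta)^{-1}P_If(mX).\label{eq:euler}
\end{equation}
For $|I|$ distinct values of $\lambda$ the vectors $((\lambda+q)^{-1})_{q\in I}$ are linearly independent, by Cauchy's determinant. The span of the vector fields $E$ therefore contains $P_qf(mX)$ for each $q\in I$. The powers $(mX)^n=(\sum_rm(r)X_r)^n$ span the homogeneous polynomials of degree $n$ in the $X_r$. Hence the right-hand side of (\ref{eq:amp}) is a finite sum $E_1+\dots+E_J$ of such vector fields.

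Apply the corresponding $J$ maps (\ref{eq:euler}) in succession with $\delta=s/n$, and repeat this $n$ times. This is a consistent one-step method for a finite-dimensional polynomial differential equation and for its variational equation. It converges to the flow as $n\to\infty$.
\end{proof}

\subsection{Competition between Modes}\label{sub:seed}

We now use (\ref{eq:amp}) to turn a generic state into a fixed pre-pattern that is aligned with its frame. We start by projecting onto the shells $0,1,2,4$. In each of the following steps, $W_q=0$ for all shells whose equations are not displayed. In particular, the mean $X_0$ is kept.

First consider, for $q=1$ and $q=2$,
\begin{equation}
\frac{dX_q}{ds}=X_q-\frac43P_qX_q^3.\label{eq:compete}
\end{equation}
Each of these shells consists of two perpendicular pairs of wave vectors. Writing $X_q=\re(ze^{i\bk_q\cdot\bx}+z'e^{i\bk_q'\cdot\bx})$ gives
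\[
\frac{dz}{ds}=z(1-|z|^2-2|z'|^2),\qquad \frac{dz'}{ds}=z'(1-|z'|^2-2|z|^2),
\]
with $|z|>|z'|$ initially. The phase of $z$ is conserved, $|z|$ stays bounded away from zero, and $|z'/z|$ decays at the rate $|z|^2-|z'|^2$. Thus $(|z|,z')$ tends to the hyperbolic sink $(1,0)$. The convergence is uniform on compact subsets of the basin, and the derivatives of $(|z|,z')$ with respect to the initial condition tend to zero. The limit $s\to\infty$ is therefore realizable on generic states. It yields $X_1=\cos\xi$ and $X_2=\cos\zeta$.

These two modes do not distinguish $(\xi,\zeta)$ from $(-\xi,-\zeta)$. To break this symmetry we use $\cos4\xi=8X_1^4-8X_1^2+1$ and the equation
\[
\frac{dX_4}{ds}=-X_4-2P_4\left[(8X_1^4-8X_1^2+1)X_4\right].
\]
It is linear in $X_4$. Its eigenvalues are $0$ on $\sin2\xi$, $-2$ on $\cos2\xi$, and $-1$ on the two modes with perpendicular wave vector. As $s\to\infty$ it projects $X_4$ onto $c\sin2\xi$, where $c>0$ by the definition of the frame. Equation (\ref{eq:compete}) with $q=4$ then reduces to $dc/ds=c-c^3$, and its limit $s\to\infty$ gives $X_4=\sin2\xi$.

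Finally we include the shells $5,9,10$, which are empty so far, and integrate
\[
\frac{dX_5}{ds}=2P_5(X_1X_2),\qquad\frac{dX_9}{ds}=2P_9(X_1X_4),\qquad\frac{dX_{10}}{ds}=2P_{10}(X_2X_4)
\]
up to $s=1$. Since $|\bk_1+\bk_2|^2=5$ and $|2\bk_1+\bk_2|^2=10$, the result is
\begin{equation}
\begin{aligned}
X_1&=\cos\xi,& X_2&=\cos\zeta,& X_4&=\sin2\xi,\\
X_5&=\cos(\xi+\zeta),& X_9&=\sin3\xi,& X_{10}&=\sin(2\xi+\zeta).
\end{aligned}\label{eq:seed}
\end{equation}
The addition formulas give
\[
\sin\xi=2X_1X_4-X_9,\qquad \sin\zeta=X_{10}-X_2X_4+2(X_1X_2-X_5)\sin\xi .
\]
Consequently \emph{every real trigonometric polynomial in $\xi$ and $\zeta$ is a polynomial in the six functions (\ref{eq:seed})}. The local values of these shells tell each point of the medium its position in the frame.

\subsection{Synthesis of Complex Patterns}

\begin{lemma}\label{lem:real}
For every smooth real function $w(\bx,p)$, $p\in\mathbb R$, the map $A\mapsto w(g_A(\cdot),X_0)$ is realizable on generic states.
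\end{lemma}

\begin{proof}
By density we may assume that $w$ is a polynomial in $p$ and a trigonometric polynomial in $\bx$ with wave numbers at most $d$, where $d\ge4$. We abbreviate $w(g_A(\cdot),X_0)$ by $w$.

The pattern may need the shells that hold (\ref{eq:seed}), so we first write it on a carrier wave. For an integer $n>4d$ let
\[
v=\cos n\xi+w\cos2n\xi .
\]
By Sec.~\ref{sub:seed}, $v$ is a polynomial $W$ in $X_0$ and the functions (\ref{eq:seed}). It lies in the shells $d^2<q\le(2n+d)^2$, which are empty. Integrating $dX_q/ds=P_qW$ for these $q$ up to $s=1$, and then filtering out the shells $q\le d^2$, we obtain $X=v$.

Now apply $X\mapsto\frac43X^3$. We have
\[
\frac43v^3=w+\sum_{j=1}^6w_j\cos jn\xi,
\]
where the $w_j$ are polynomials in $w$ of degree at most 3. All wave numbers in the sum are at least $n-3d>d$. Projection onto the shells $q\le d^2$ therefore leaves $w$.
\end{proof}

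To prescribe the imaginary part as well, we encode it in a fast oscillation and let diffusion average over it.

\begin{lemma}\label{lem:complex}
For every smooth complex function $w(\bx)$, the map $A\mapsto w\circ g_A$ is realizable on generic states.
\end{lemma}

\begin{proof}
Write $w=u+iv$. Choose a constant $C>\max(u^2-v)$ and put $c=\sqrt{2(v-u^2+C)}$. Apply Lemma~\ref{lem:real} to $u+c\cos nx$, and then the shear with $f=X^2-C$. This realizes $A\mapsto w_n\circ g_A$ with
\[
w_n=w+(1+2iu)c\cos nx+\frac i2c^2\cos2nx .
\]
Since $S_t$ commutes with isometries, the map $A\mapsto(S_tw_n)\circ g_A$ is realizable in time $t$.

The $w_n$ are uniformly bounded and converge weakly to $w$. The kernel of $e^{t(1+i\beta)\Delta}$ has $L^1$-norm at most $\sqrt{1+\beta^2}$. The solutions $S_tw_n$ therefore exist and are uniformly bounded on a common time interval. There $e_n(t)=\max|S_tw_n-S_tw|$ satisfies
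\[
e_n(t)\le\max\left|e^{t(1+i\beta)\Delta}(w_n-w)\right|+C'\int_0^te_n(s)\,ds .
\]
The first term is bounded and tends to zero for each $t>0$. Gronwall's inequality and dominated convergence give $e_n(t)\to0$. By parabolic smoothing (Appendix, part B) and interpolation, $S_tw_n\to S_tw$ in every $H^k$.

The derivative of these maps with respect to $A$ acts only through $g_A$, so their tangent maps converge too. Hence $A\mapsto(S_tw)\circ g_A$ is realizable in time $t$. Now let $t\to0$.
\end{proof}

Small errors in the bursts will in general make the pattern drift. To cancel the drift we need an adjustable translation.

\begin{lemma}\label{lem:drift}
Let $w$ be smooth. On a given compact set and to a given accuracy, the maps $A\mapsto w\circ\Theta_a\circ g_A$ with $|a|\le1$ are realized by bursts that have a common duration and depend affinely on $a=(a_1,a_2)$.
\end{lemma}

\begin{proof}
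The state $w_0=\cos x+\cos(x+y)+\sin2x$ is generic, has zero mean, and its frame is the identity. Adding a constant to a state does not change its frame. By (\ref{eq:frame}) the required map is therefore obtained by applying in turn
\begin{gather*}
A\mapsto w_0\circ g_A,\qquad A\mapsto A+a_1,\qquad A\mapsto w_0\circ\Theta_{(X_0,0)}\circ g_A,\\
A\mapsto A+a_2,\qquad A\mapsto w_0\circ\Theta_{(0,X_0)}\circ g_A,\qquad A\mapsto w\circ g_A .
\end{gather*}
Four of these maps do not depend on $a$ and are realizable by Lemmas~\ref{lem:real} and \ref{lem:complex}. Choose the six forcings in reverse order, as in Lemma~\ref{lem:closure}, on compact sets that contain the intermediate states for all $|a|\le1$. Only the two kicks depend on $a$. They are given by $h=a_j/\kappa$ and converge uniformly in $a$ as $\kappa\to0$.
\end{proof}

\section{Periodic Forcing and Stability}\label{sec:stability}

We now prove the theorem. The medium evolves freely most of the time, and the pattern is rewritten at short intervals.

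\paragraph{The ideal period map.}
Divide $[0,T]$ into finitely many equal intervals such that on each of them $A_0$ is uniformly within $\epsilon/2$ of a smooth generic state. Subdivide these further into a total of $M$ intervals of length $\tau=T/M$. Call the corresponding states $v_1,\dots,v_M$, and put $v_{M+1}=v_1$. Let $B_j$ be the closed $H^2$-ball of radius $r$ around $v_j$.

The subdivision only repeats the same finitely many states. We can therefore choose $r$ and $\tau$ so small that the following holds for $0\le t\le\tau$:
\begin{itemize}
\item $S_t$ is defined on $K$ and on all $B_j$, and the closure of the union of the images consists of generic states;
\item $\max|S_tA-v_j|<\epsilon/4$ for $A\in B_j$.
\end{itemize}

Put $G(A)=g_{S_\tau A}$, so that $G(A\circ g)=G(A)\circ g$, and define
\[
F_j(A)=v_{j+1}\circ G(v_j)^{-1}\circ G(A)\quad(j<M),\qquad
F_M(A)=v_1\circ\Theta_a\circ G(v_M)^{-1}\circ G(A),
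\]
where $|a|\le1$. For $j<M$ we have $F_j(v_j\circ g)=v_{j+1}\circ g$. The composition of all $M$ maps is thus
\begin{equation}
F^a(A)=v_1\circ\Theta_a\circ G(v_1)^{-1}\circ G(A).\label{eq:ideal}
\end{equation}

\paragraph{Construction of the forcing.}
Each $F_j$ with $j<M$ is $S_\tau$ followed by a map from Lemma~\ref{lem:complex}. The map $F_M$ is $S_\tau$ followed by a map from Lemma~\ref{lem:drift}, with $a$ rotated or reflected by the linear part of $G(v_M)$. By parabolic smoothing the set
\[
\left\{\hat S_t(A,B):\ \tau/2\le t\le\tau,\ A\in B_j\cup K,\ \|B\|_2\le1\right\}
\]
has compact closure in $C^\infty\times C^\infty$. On this closure we realize the $j$th map with an $H^4$-error less than $\eta$, by a burst of duration $\delta_j<\eta$. In the $j$th time interval we switch the forcing off for the time $\tau-\delta_j$ and then apply this burst.

Let $\Phi_j$ be the resulting solution map. On $B_j\cup K$, the maps $S_{\tau-\delta_j}$ and $S_\tau$ and their derivatives differ by $O(\eta)$ in every $H^k$. Hence $\Phi_j\to F_j$ as $\eta\to0$, uniformly on $B_j\cup K$ and in $a$, in the $C^1$-norm of maps from $H^2$ to $H^4$. By symmetry the same holds on all isometric copies of $B_j$. For small $\eta$ each $\Phi_j$ maps into copies of $B_{j+1}$, and the period map $\Phi^a=\Phi_M\circ\dots\circ\Phi_1$ satisfies
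\begin{equation}
\Phi^a\to F^a\quad\text{in }C^1\text{, from }B_1\cup K\subset H^2\text{ to }H^4\text{, uniformly in }a.\label{eq:conv}
\end{equation}

For each $\eta$ we now replace the forcing by a Fej\'er mean of sufficiently high order. This is a trigonometric polynomial. It is still affine in $a$, and it is arbitrarily close to the original forcing in $L^1(0,T)$, uniformly in $a$. By part B of the Appendix we may assume that (\ref{eq:conv}) remains true, and that the solutions starting in $B_1$ change by less than $\epsilon/4$ in the maximum norm on $[0,T]$.

\paragraph{The periodic solution.}
To factor out the symmetry, define
\[
\Pi(A)=A\circ g_A^{-1}\circ g_{v_1}.
\]
By (\ref{eq:frame}), $\Pi(A\circ g)=\Pi(A)$, and $\Pi$ is a $C^1$-map from the generic states in $H^4$ to $H^2$. Equation (\ref{eq:ideal}) shows that $\Pi\circ F^a$ is the constant map $v_1$. By (\ref{eq:conv}), for small $\eta$ the map $\Pi\circ\Phi^a$ sends $B_1\cup K$ into $B_1$, and on $B_1$ it is a contraction with constant at most $\epsilon$. Its fixed point $A^a$ depends continuously on $a$ and tends to $v_1$ as $\eta\to0$, uniformly in $a$.

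The fixed-point equation says that
\[
\Phi^a(A^a)=A^a\circ g_{v_1}^{-1}\circ g_{\Phi^a(A^a)}.
\]
Since $\Phi^a(A^a)\to v_1\circ\Theta_a$, the isometry on the right tends to $\Theta_a$. It is therefore a translation $\Theta_{d(a)}$, where $d$ is continuous and $d(a)-a\to0$ uniformly. For small $\eta$ the map $a\mapsto a-d(a)$ takes the unit disk into itself. By Brouwer's theorem there is an $a$ with $d(a)=0$. We fix this $a$ and write $\Phi=\Phi^a$. Then $A_*(0)=A^a$ is a fixed point of $\Phi$, and $A_*$ is a smooth $T$-periodic solution.

As $\eta\to0$ we have $A^a\to v_1$. Under the piecewise constant forcing, the solution starting at $A^a$ thus enters the $j$th interval in $B_j$, and it stays within $\epsilon/4$ of $v_j$ until the burst begins. Smoothing the forcing adds less than $\epsilon/4$, and $v_j$ is within $\epsilon/2$ of $A_0$. The bursts last less than $M\eta$ in total, which is below $\epsilon T$ for small $\eta$. This proves (i).

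\paragraph{Stability.}
Let $A(0)\in B_1\cup K$ and $A_n=A(nT)$. Since $\Phi$ commutes with isometries, all $A_n$ exist and $\Pi A_{n+1}=\Pi\Phi(\Pi A_n)$ for $n\geq1$. The contraction property gives
\[
\|\Pi A_n-A_*(0)\|_2\le C\epsilon^n .
\]
Write $A_n=(\Pi A_n)\circ g_n$ with $g_n=g_{v_1}^{-1}\circ g_{A_n}$. Then
\[
g_{n+1}\circ g_n^{-1}=g_{v_1}^{-1}\circ g_{\Phi(\Pi A_n)} .
\]
The right-hand side depends smoothly on $\Pi A_n$, and it is the identity when $\Pi A_n=A_*(0)$. Hence $g_n$ converges to an isometry $g$ with error $O(\epsilon^n)$. Because $A_*(0)$ is smooth, it follows that $\|A_n-A_*(0)\circ g\|_2\le C\epsilon^n$.

Lipschitz dependence on the initial condition over one period extends this estimate to all $t$. If $A(0)$ is close to $A_*(0)$, then $\|\Pi A(0)-A_*(0)\|_2$ and the distance of $g_0$ from the identity are both $O(\|A(0)-A_*(0)\|_2)$, and so are the constants above. This proves (ii) and completes the proof of the theorem. \hfill$\square$

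\section{Conclusion}

We have shown that spatially uniform forcing near the 1:1- and the 1:2-resonance can make any time-periodic pattern an attractor of the CGLE, to any accuracy and for all but a small fraction of the time. This extends the selection of four- and five-mode patterns in \cite{CoRi09} to arbitrary spectra, phases and amplitudes. In particular, the forcing can choose between super-squares and anti-squares, or between up- and down-hexagons. The patterns arise from generic initial conditions, and they are stable on both sides of the Hopf bifurcation.

The mechanism does not involve weakly damped resonant modes or a nearby bifurcation. Parametric kicks amplify one component of the oscillation, and the nonlinear damping erases the other. Together with linear dispersion this provides pointwise nonlinearities and wave-number filters, from which everything else is built.

The construction is not economical. The bursts result from nested limits, and we have no useful bound on their strength or on the number of frequencies. In this respect the moderate forcing functions of \cite{CoRi09,RuSi09} remain much closer to experiments. For fixed $h$ and $\gamma$ the physical forcing does become weak as the Hopf bifurcation is approached, but our theorem concerns the CGLE, and we have not transferred it to an underlying chemical model. It would be valuable to know how the minimal forcing strength grows with the complexity of the pattern.

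Several other questions remain. We do not know which patterns can be held without interruption, or whether the theorem survives for $\beta=0$. We used the square domain to define the frame and, through Landau's theorem, to make the filters arbitrarily fast. Other domains, and in particular the infinite plane, would require additional arguments.

\appendix
\section*{Appendix}

We record the estimates used above. They follow from the standard theory of semilinear parabolic equations \cite{He81}.

\paragraph{A. Smooth dependence.}
All expansions in Sec.~\ref{sec:bursts} concern equations of the form
\[
\partial_sU=\kappa(1+i\beta)\Delta U+\mathcal N(U),\qquad\kappa\ge0,
\]
where $\mathcal N$ is a polynomial in $U$ and $\bar U$ whose coefficients depend smoothly on $\kappa$ and on further parameters. The semigroup $e^{\kappa s(1+i\beta)\Delta}$ is a contraction on every $H^k$ and is strongly continuous in $(\kappa,s)$. Since $H^2$ is an algebra, Duhamel's formula and Gronwall's inequality give local existence and continuous dependence in $H^2$, up to and including $\kappa=0$. In particular, existence on $[0,s]$ is an open condition on the data and the parameters. Moser's inequality
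\begin{equation}
\|\mathcal N(U)\|_k\le C_k(\max|U|)\,(1+\|U\|_k)\label{eq:moser}
\end{equation}
then bounds all higher norms for smooth data.

Each derivative of $U$ with respect to $\kappa$, the parameters or $U(0)$ solves a linear equation with the same principal part. Its source is a polynomial in derivatives of lower order and their Laplacians. Derivatives with respect to $s$ are given by the equation itself. By induction on the order, carried out for all $k$ simultaneously, all derivatives are bounded in every $H^k$ on compact sets of smooth data, up to $\kappa=0$ and $s=0$. Taylor's formula therefore applies to the solution map and to its tangent map.

\paragraph{B. Smoothing and dependence on the forcing.}
Let $\Gamma(t,s)$, $0\le s<t\le T$, be the propagator of the linear homogeneous part of (\ref{eq:cgle}), including the term $\gamma\bar A$. The terms with $\sigma$ and $\beta$ are skew-symmetric. On the shell $q$ the norm of $\Gamma$ is therefore at most
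\[
\exp\left(-q(t-s)+|\mu|T+\|\gamma\|_{L^1}\right).
\]
By Duhamel's formula, replacing $\gamma$ by a nearby $\tilde\gamma$ changes $\Gamma$ on this shell by at most $Ce^{-q(t-s)}\|\tilde\gamma-\gamma\|_{L^1}$. The term $h$ acts only on the shell $0$.

Thus $\Gamma$ gains one derivative at the integrable cost $C(t-s)^{-1/2}$. Repeated use of Duhamel's formula and (\ref{eq:moser}) shows that uniformly bounded solutions are bounded in every $H^k$ for $t\ge t_0>0$. For solutions bounded in $H^2$, the same holds for the linearization applied to unit vectors in $H^2$. Without forcing it also holds for the time derivatives of both.

Finally, consider a family of solutions that is bounded in $H^2$ on $[0,T]$. The same estimates, applied to differences, show that a small change of $(h,\gamma)$ in $L^1(0,T)$ changes these solutions and their linearizations by a proportional amount. This holds in $H^2$ uniformly on $[0,T]$, and in $H^4$ at $t=T$. In Sec.~\ref{sec:stability} the required $H^2$-bound holds because every burst starts from an isometric copy of a compact set on which its solution map is defined.

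\begin{thebibliography}{99}
\bibitem{EdFa94} W.~S. Edwards and S. Fauve, Patterns and quasi-patterns in the Faraday experiment, J. Fluid Mech. 278 (1994) 123.
\bibitem{KuPi98} A. Kudrolli, B. Pier and J.~P. Gollub, Superlattice patterns in surface waves, Physica D 123 (1998) 99.
\bibitem{PeOu97} V. Petrov, Q. Ouyang and H.~L. Swinney, Resonant pattern formation in a chemical system, Nature 388 (1997) 655.
\bibitem{LiHa04} A.~L. Lin, A. Hagberg, E. Meron and H.~L. Swinney, Resonance tongues and patterns in periodically forced reaction-diffusion systems, Phys. Rev. E 69 (2004) 066217.
\bibitem{ZhVi97} W. Zhang and J. Vi\~nals, Pattern formation in weakly damped parametric surface waves, J. Fluid Mech. 336 (1997) 301.
\bibitem{ToPo04} C.~M. Topaz, J. Porter and M. Silber, Multifrequency control of Faraday wave patterns, Phys. Rev. E 70 (2004) 066206.
\bibitem{RuSi09} A.~M. Rucklidge and M. Silber, Design of parametrically forced patterns and quasipatterns, SIAM J. Appl. Dyn. Syst. 8 (2009) 298; arXiv:0805.0878.
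\bibitem{CoRi07} J.~M. Conway and H. Riecke, Quasi-patterns in a model of multi-resonantly forced chemical oscillations, arXiv:nlin/0703059 (2007).
\bibitem{CoRi09} J.~M. Conway and H. Riecke, Superlattice patterns in the complex Ginzburg-Landau equation with multi-resonant forcing, SIAM J. Appl. Dyn. Syst. 8 (2009) 977; arXiv:0803.0346.
\bibitem{DiSi97} B. Dionne, M. Silber and A.~C. Skeldon, Stability results for steady, spatially periodic planforms, Nonlinearity 10 (1997) 321.
\bibitem{JuKu85} V. Jurdjevic and I. Kupka, Polynomial control systems, Math. Ann. 272 (1985) 361.
\bibitem{AgSa05} A.~A. Agrachev and A.~V. Sarychev, Navier-Stokes equations: controllability by means of low modes forcing, J. Math. Fluid Mech. 7 (2005) 108.
\bibitem{GlHe18} N.~E. Glatt-Holtz, D.~P. Herzog and J.~C. Mattingly, Scaling and saturation in infinite-dimensional control problems with applications to stochastic partial differential equations, Ann. PDE 4 (2018) 16; arXiv:1706.01997.
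\bibitem{Ne21} V. Nersesyan, The complex Ginzburg-Landau equation perturbed by a force localised both in physical and Fourier spaces, arXiv:2103.06493 (2021).
\bibitem{ZeZh25} X. Zeng and C. Zhang, Small-time approximate controllability for the nonlinear complex Ginzburg-Landau equation with bilinear control, arXiv:2512.22512 (2025).
\bibitem{LiLi23} Q. Li, T. Lin and Z. Shen, Deep learning via dynamical systems: an approximation perspective, J. Eur. Math. Soc. 25 (2023) 1671.
\bibitem{An90} E. Anders\'en, Volume-preserving automorphisms of $\mathbb C^n$, Complex Variables 14 (1990) 223.
\bibitem{Tu03} D. Turaev, Polynomial approximations of symplectic dynamics and richness of chaos in non-hyperbolic area-preserving maps, Nonlinearity 16 (2003) 123.
\bibitem{FaRu71} H.~O. Fattorini and D.~L. Russell, Exact controllability theorems for linear parabolic equations in one space dimension, Arch. Rational Mech. Anal. 43 (1971) 272.
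\bibitem{Wo69} L. Wolpert, Positional information and the spatial pattern of cellular differentiation, J. Theor. Biol. 25 (1969) 1.
\bibitem{CoEm92} P. Coullet and K. Emilsson, Strong resonances of spatially distributed oscillators: a laboratory to study patterns and defects, Physica D 61 (1992) 119.
\bibitem{HySo93} F. Hynne and P.~G. S\o rensen, Experimental determination of Ginzburg-Landau parameters for reaction-diffusion systems, Phys. Rev. E 48 (1993) 4106.
\bibitem{La08} E. Landau, \"Uber die Einteilung der positiven ganzen Zahlen in vier Klassen nach der Mindestzahl der zu ihrer additiven Zusammensetzung erforderlichen Quadrate, Arch. Math. Phys. (3) 13 (1908) 305.
\bibitem{He81} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Mathematics 840, Springer, 1981.
\end{thebibliography}

\end{document}
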